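\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\arabic*)}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Distillability of random states]{Random real states are distillable\\ far beyond the one-copy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bipartite state is $r$-distillable if local filters turn $r$ copies of it into an entangled pair of qubits. We consider random states on $\CC^m\otimes\CC^n$, $(\log n)^{12}\le m\le n$, induced by an environment of dimension $s$. For real states, $2$-distillability has a sharp threshold at $s^3=mn(m+n)^2$, although $1$-distillability is lost already at $s=n^{1+o(1)}$. If $m=n^{o(1)}$, the same sharp threshold holds for every fixed $r\ge2$. For complex states the corresponding thresholds are $n$, up to a logarithmic factor. The proofs describe tensor powers of a Wishart matrix uniformly on product vectors.
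\end{abstract}

\maketitle

\section{Introduction}

Let $M_n$ be the space of complex $n\times n$ matrices, with operator norm $\|\cdot\|$ and Hilbert--Schmidt norm $\|\cdot\|_2$. A \textbf{state} is a positive semidefinite matrix of trace one. A vector $u\in\CC^m\otimes\CC^n$ can be read as an $m\times n$ matrix. Its singular values $\sigma_1(u)\ge\sigma_2(u)\ge\cdots$ are the \textbf{Schmidt coefficients} of $u$, and its rank is the \textbf{Schmidt rank}. The \textbf{partial transpose} is given by $(x\otimes y)^\Gamma=x\otimes y^T$. For hermitian $T$ put
\[
\mu(T)=\min\{\langle\psi,T^\Gamma\psi\rangle\colon \|\psi\|_2=1,\ \psi\text{ has Schmidt rank at most }2\}.
\]
A state $\rho$ is \textbf{$r$-distillable} if $\mu(\rho^{\otimes r})<0$, where the two parties hold $(\CC^m)^{\otimes r}$ and $(\CC^n)^{\otimes r}$. Equivalently, the $r$th tensor power of the positive map with Choi matrix $\rho^\Gamma$ is not $2$-positive. An $r$-distillable state is $(r+1)$-distillable. Bell pairs can be distilled from copies of $\rho$ exactly when $\rho$ is $r$-distillable for some $r$ \cite{HHH}.

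The dependence on $r$ is poorly understood. Watrous \cite{Wat} constructed distillable states that need arbitrarily many copies; see \cite{TCH} for recent examples that need two. Even for Werner states the two-copy threshold was determined only in 2026 \cite{FGP,FHPV,BGH}. Faisal \cite{Fai} has since found states with $\rho^\Gamma\not\succeq0$ that are not $r$-distillable for any $r$.

These results concern special families. To describe typical states, let $\FF\in\{\RR,\CC\}$ and let $g_1,\dots,g_s$ be independent standard Gaussian vectors in $\FF^m\otimes\FF^n$, so that $\EE g_\alpha g_\alpha^*=I$. Set
\[
W=\frac1s\sum_{\alpha=1}^s g_\alpha g_\alpha^*,\qquad \rho=\frac{W}{\tr W}.
\]
This is the real or complex \textbf{random induced state} with environment dimension $s$. In both cases we regard it as a state on $\CC^m\otimes\CC^n$. Throughout, $2\le m\le n$ and $n\ge3$. In asymptotic statements $n\to\infty$, the parameters $m,s$ depend on $n$, and \textbf{with high probability (whp)} means with probability tending to $1$.

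The threshold for positivity of the partial transpose is known.

\begin{theorem}[Aubrun \cite{Aub}]\label{thm:aub}
Let $\FF=\CC$, $m=n$ and $\eta>0$. Then whp $\rho^\Gamma\succeq0$ if $s\ge(4+\eta)n^2$, and whp $\rho^\Gamma\not\succeq0$ if $s\le(4-\eta)n^2$.
\end{theorem}

Thus nothing can be distilled beyond $s\approx4n^2$. At the other end, $\rho$ is distillable if $s<n$ \cite{HSTT}. Hayden, Leung and Winter \cite{HLW} showed that one copy ceases to suffice when $s$ is somewhat larger than $n$. This leaves the question of where, between $n$ and $n^2$, several copies cease to suffice. We answer it for two copies and, when $m$ is small compared with $n$, for any fixed number of copies.

\subsection{Main results and reader's guide}

Define
\[
s_*=s_*(m,n)=\big(mn(m+n)^2\big)^{1/3},\qquad \eps=\sqrt{\frac ns}\,\log n .
\]
Note that $s_*\ge m^{1/3}n$. We write $\overline\rho$ for the entrywise conjugate of $\rho$.

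\begin{theorem}\label{thm:two}
Let $(\log n)^{12}\le m\le n$, let $\FF\in\{\RR,\CC\}$, and fix $\eta>0$.
\begin{enumerate}
\item If $s\le(1-\eta)s_*$, then whp $\rho\otimes\overline\rho$ is $1$-distillable.
\item If $s\ge(1+\eta)s_*$, then whp $\rho\otimes\overline\rho$ is not $1$-distillable.
\item If $s/(n\log^2n)\to\infty$, then whp $\rho$ is not $1$-distillable. If moreover $\FF=\CC$, then whp $\rho$ is not $2$-distillable.
\end{enumerate}
\end{theorem}

A real state equals its conjugate, so $s_*$ is the sharp two-copy threshold for $\FF=\RR$. In equal dimensions this reads as follows.

\begin{corollary}
A real random induced state on $\CC^n\otimes\CC^n$ is whp $2$-distillable if $s\le(4^{1/3}-\eta)n^{4/3}$, and whp not $2$-distillable if $s\ge(4^{1/3}+\eta)n^{4/3}$.
\end{corollary}

In unbalanced dimensions further copies do not move the threshold.

\begin{theorem}\label{thm:many}
For every $r\ge2$ there is $c_r>0$ with the following property. Let $(\log n)^{12}\le m\le n^{c_r}$ and fix $\eta>0$.
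\begin{enumerate}
\item For $\FF=\RR$, the state $\rho$ is whp $r$-distillable if $s\le(1-\eta)s_*$, and whp not $r$-distillable if $s\ge(1+\eta)s_*$.
\item For $\FF=\CC$, the state $\rho$ is almost surely $r$-distillable if $s<n$, and whp not $r$-distillable if $s/(n\log^2n)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item We do not determine the threshold when $r$ may grow with $n$, nor when $r\ge3$ and $m=n$. For real states in these cases we prove only the lower bound $s_*$.
\item Consider any class of undistillable states that is closed under tensor products and conjugation. By Theorem \ref{thm:two}(1), it whp does not contain $\rho$ when $s\le(1-\eta)s_*$, even for $\FF=\CC$.
\end{enumerate}
\end{remark}

Section \ref{sec:est} contains estimates for a single Wishart matrix. In Section \ref{sec:two} we show that, on product vectors, $W\otimes\overline W$ is close to the identity plus an operator of rank one, and deduce Theorem \ref{thm:two}. In Section \ref{sec:many} we expand $W^{\otimes r}$ over the matchings of the $r$ copies and prove Theorem \ref{thm:many}.

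\subsubsection{Comparison with earlier work}
Pairing a random object with its conjugate and testing it on a maximally entangled vector is the idea of Hayden and Winter \cite{HW}. In our notation it exhibits the first Schmidt coefficient of the vector $w$ defined in Subsection \ref{ssec:w}. Distillability turns out to depend on the second coefficient as well. A sharp threshold also requires control of all other product vectors, which Theorem \ref{thm:structure} provides. The condition for a pure state mixed with the identity to be entangled, which appears in Lemma \ref{lem:inj}(3), is due to Vidal and Tarrach \cite{VT}. The matrix $R(X)$ below is a realignment; its singular values were studied by Aubrun and Nechita \cite{AN}, and we include a proof of the norm asymptotics that we need.

\section{Estimates for Wishart matrices}\label{sec:est}

Put $N=mn$ and $X=W-I$. Inner products are linear in the second argument. In Sections \ref{sec:est} and \ref{sec:two}, the letter $C$ denotes absolute constants.

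We use two standard facts about a $p\times q$ standard Gaussian matrix $G$; see \cite{DS}. First,
\begin{equation}\label{eq:gauss}
(\EE\|G\|^k)^{1/k}\le C(\sqrt p+\sqrt q+\sqrt k)\qquad(k\ge1).
\end{equation}
Second, for real $G$ we have $\|G\|/(\sqrt p+\sqrt q)\to1$ in probability as $p+q\to\infty$. If $G_\alpha$ denotes $g_\alpha$ read as an $m\times n$ matrix, then \eqref{eq:gauss} with $k=4+\log s$ gives
\begin{equation}\label{eq:max}
\EE\max_\alpha\|G_\alpha\|^4\le C(n+\log s)^2 .
\end{equation}

\subsection{The injective norm}

For an operator $T$ on a bipartite space let
\[
\|T\|_\otimes=\max|\langle a\otimes b,T(a'\otimes b')\rangle|,
\]
where $a,a',b,b'$ are complex unit vectors. Clearly $\|T^\Gamma\|_\otimes=\|T\|_\otimes\le\|T\|$.

\begin{lemma}\label{lem:inj}
Let $u,v$ be bipartite vectors.
\begin{enumerate}
\item If $\psi$ has Schmidt rank at most $2$, then $|\langle\psi,T^\Gamma\psi\rangle|\le2\|T\|_\otimes\|\psi\|_2^2$.
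\item $\|T\otimes I\|_\otimes\le\|T\|_\otimes$ and $\|T\otimes uv^*\|_\otimes\le\sigma_1(u)\sigma_1(v)\|T\|_\otimes$.
\item If both local dimensions are at least $2$, then $\mu(uu^*)=-\sigma_1(u)\sigma_2(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_1$ be the sum of the Schmidt coefficients. The Schmidt decomposition gives $|\langle\phi,T\phi'\rangle|\le\|T\|_\otimes\|\phi\|_1\|\phi'\|_1$, and (1) follows.

For (2), expand $a=\sum_i a_i\otimes e_i$ along the added tensor factor, and likewise $a',b,b'$. Then
\[
|\langle a\otimes b,(T\otimes I)(a'\otimes b')\rangle|\le\|T\|_\otimes\sum_i\|a_i\|_2\|a_i'\|_2\sum_j\|b_j\|_2\|b_j'\|_2\le\|T\|_\otimes .
\]
If $a,b,u$ are read as matrices, the partial inner product of $u$ with $a\otimes b$ is $a\overline ub^T$, and $\|a\overline ub^T\|_1\le\sigma_1(u)$. This gives the second inequality.

For (3), write $u=\sum_i\sigma_ix_i\otimes y_i$. The nonzero eigenvalues of $(uu^*)^\Gamma$ are among $\sigma_i^2$ and $\pm\sigma_i\sigma_j$, $i<j$. The smallest eigenvalue $-\sigma_1\sigma_2$ has the eigenvector $x_1\otimes\overline{y_2}-x_2\otimes\overline{y_1}$, of Schmidt rank $2$.
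\end{proof}

\subsection{Quadratic processes indexed by Kronecker products}

Let $B_k$ be the Hilbert--Schmidt unit ball of $M_k$, and put
\[
\cS=\{x\otimes y+x'\otimes y'\colon x,x'\in B_m,\ y,y'\in B_n\}\subseteq M_N,\qquad\kappa=\sqrt n\log n .
\]
We write $\mathcal N(\mathcal A,t)$ for the least size of a $t$-net of $\mathcal A$ in the operator norm.

\begin{theorem}[Krahmer, Mendelson, Rauhut {\cite[Theorem 3.1]{KMR}}]\label{thm:kmr}
Let $\mathcal A$ be a bounded set of complex $p\times q$ matrices containing $0$, and let $\xi$ be a standard Gaussian vector in $\FF^q$. With $\gamma=\int_0^\infty\sqrt{\log\mathcal N(\mathcal A,t)}\,dt$,
\[
\EE\sup_{A\in\mathcal A}\big|\|A\xi\|_2^2-\|A\|_2^2\big|\le C\gamma\Big(\gamma+\sup_{A\in\mathcal A}\|A\|_2\Big).
\]
\end{theorem}

This form is obtained by integrating the tail bound of \cite{KMR}. Indeed, $C\gamma$ dominates both Talagrand's $\gamma_2$ functional and, as $0\in\mathcal A$, the radius of $\mathcal A$. Complex scalars are handled by separating real and imaginary parts.

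\begin{proposition}\label{prop:kron}
Let $L$ be a linear map from $M_N$ to $p\times q$ matrices such that, for all $x\in M_m$ and $y\in M_n$,
\begin{equation}\label{eq:L}
\|L(x\otimes y)\|\le K\min\big(\|x\|\,\|y\|_2,\ \|x\|_2\|y\|\big),\qquad
\|L(x\otimes y)\|_2\le K'\|x\|_2\|y\|_2 .
\end{equation}
Then
\[
\EE\sup_{M\in\cS}\big|\|L(M)\xi\|_2^2-\|L(M)\|_2^2\big|\le CK\kappa(K\kappa+K').
\]
\end{proposition}

\begin{proof}
For $x,x'\in B_m$ and $y,y'\in B_n$ we have
\[
\|L(x\otimes y-x'\otimes y')\|\le K(\|x-x'\|+\|y-y'\|).
\]
Hence $\mathcal N(L(\cS),4Kt)\le\mathcal N(B_m,t)^2\mathcal N(B_n,t)^2$. The dual Sudakov inequality \cite[Section 3.3]{LT} with \eqref{eq:gauss}, and the volume bound, give respectively
\[
\log\mathcal N(B_k,t)\le Ck/t^2,\qquad \log\mathcal N(B_k,t)\le2k^2\log(1+2/t).
\]
Use the first bound for $1/k\le t\le1$ and the second for $t<1/k$. Since $\mathcal N(B_k,t)=1$ for $t\ge1$, the entropy integral of $B_k$ is at most $C\sqrt k\log(2k)$. So Theorem \ref{thm:kmr} applies to $L(\cS)$ with $\gamma\le CK\kappa$.
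\end{proof}

\begin{corollary}\label{cor:P}
Suppose $\eps\le1$. For every fixed positive semidefinite $P\in M_N$,
\[
\EE\sup_{M\in\cS}|\tr(M^*PMX)|\le C\eps\|P\|_\otimes .
\]
In particular, $\EE\|X\|_\otimes\le C\eps$ and $\EE\|W\|_\otimes\le C$.
\end{corollary}

\begin{proof}
Let $h=\|P\|_\otimes$, so that $\|P^{1/2}\phi\|_2\le\sqrt h\|\phi\|_1$. The columns of $x\otimes y$ are product vectors, whence
\begin{equation}\label{eq:HS}
\|P^{1/2}(x\otimes y)\|_2\le\sqrt h\,\|x\|_2\|y\|_2 .
\end{equation}
For a unit vector $\zeta$, the vector $(x\otimes y)\zeta$ is the matrix $x\zeta y^T$, whose trace norm is at most $\min(\|x\|\|y\|_2,\|x\|_2\|y\|)$. Therefore $L(M)=s^{-1/2}I_s\otimes P^{1/2}M$ satisfies \eqref{eq:L} with $K=\sqrt{h/s}$ and $K'=\sqrt h$. For $\xi=(g_1,\dots,g_s)$ we have
\[
\|L(M)\xi\|_2^2-\|L(M)\|_2^2=\tr(M^*PMX),
\]
and the first claim follows from Proposition \ref{prop:kron}.

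Now take $P=I$ and $M=(e_1\otimes e_1)\zeta^*$, where $\zeta$ is a sum of two unit product vectors. Then $M\in\cS$ and $\tr(M^*MX)=\langle\zeta,X\zeta\rangle$. Polarization gives the bound on $\|X\|_\otimes$.
\end{proof}

\subsection{The first two Schmidt coefficients}\label{ssec:w}

We identify the space $\CC^N\otimes\CC^N$ of two copies with $M_N$ by $\xi\otimes\zeta\mapsto\xi\zeta^T$. Then $P\otimes Q$ acts as $M\mapsto PMQ^T$. The two parties hold $M_m$ and $M_n$, and their product vectors are the Kronecker products $x\otimes y$. Let
\[
w,\qquad w_0,\qquad w_1=w-w_0
\]
be the vectors corresponding to $W$, $I$ and $X$. Note that $w_0$ is a real product vector of length $\sqrt N$. We put $\nu=\sigma_1(w_1)$.

\begin{proposition}\label{prop:sigma}
Suppose $m\to\infty$ and $s\ge n$. Then, in probability,
\[
\nu=(1+o(1))\frac{m+n}{\sqrt s}=o(\sqrt N),\qquad
\frac{\sigma_1(w)\sigma_2(w)}s=(1+o(1))\Big(\frac{s_*}s\Big)^{3/2}.
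\]
\end{proposition}

\begin{proof}
Choose orthonormal bases $(x_i)$ of $M_m$ and $(y_j)$ of $M_n$ consisting of hermitian matrices, each real or purely imaginary, with $x_1=I/\sqrt m$ and $y_1=I/\sqrt n$. For hermitian $Z$ define the real matrix
\[
R(Z)=\big(\tr(Z(x_i\otimes y_j))\big)_{i,j}.
\]
The Schmidt coefficients of $w$ and $w_1$ are the singular values of $R(W)$ and $R(X)$. Let $\nu'$ be the norm of $R(X)$ with its first row and column deleted.

\medskip
\noindent\textbf{Claim:} Both $\nu$ and $\nu'$ equal $(1+o(1))(m+n)/\sqrt s$ in probability.
\medskip

We treat $\nu$; deleting a row and a column changes nothing in the argument. Let $V_\alpha=R(g_\alpha g_\alpha^*-I)$, and let $V_\alpha'$ be independent centered Gaussian matrices with the same covariance. For $\FF=\CC$ the entries of $V_\alpha'$ are independent of variance $1$. For $\FF=\RR$ the entry $(i,j)$ vanishes if $x_i\otimes y_j$ is imaginary, and the other entries are independent of variance $2$. They form two diagonal blocks, of sizes $\frac{m(m\pm1)}2\times\frac{n(n\pm1)}2$. In both cases $\|V_\alpha'\|/(m+n)\to1$ in probability.

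From $\tr(g_\alpha g_\alpha^*(x\otimes y))=\tr(G_\alpha^*xG_\alpha y^T)$ we get $\|V_\alpha\|\le\|G_\alpha\|^2+\sqrt N$. So $\EE\|V_\alpha\|^3$ and $\EE\|V_\alpha'\|^3$ are at most $Cn^3$.

We compare the two sums by Lindeberg's replacement method. Put $\beta=\log^2n$ and
\[
F(Y)=\frac1\beta\log\tr\exp\left(\beta\begin{pmatrix}0&Y\\ Y^T&0\end{pmatrix}\right).
\]
Then $0\le F(Y)-\|Y\|\le\log(2n^2)/\beta\to0$. For hermitian $A,H$, Duhamel's formula and H\"older's inequality bound the $j$th derivative of $t\mapsto\tr e^{A+tH}$ in absolute value by $\|H\|^j\tr e^{A+tH}$. Let $\varphi$ be smooth with compact support. It follows that the third derivative of $\varphi\circ F$ in a direction $H$ is at most $C_\varphi\beta^2\|H\|^3$ in absolute value.

In $Y=\frac1{(m+n)\sqrt s}\sum_\alpha V_\alpha$ replace the $V_\alpha$ by the $V_\alpha'$, one at a time. The first two moments agree, so by Taylor's formula $\EE\varphi(F(Y))$ changes in total by $O(\beta^2/\sqrt s)=o(1)$. The final sum has the law of $V_1'/(m+n)$. Hence $\|Y\|\to1$ in probability, which is the Claim.

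\medskip
Since $s\ge n$, we have $\nu/\sqrt N\le(2+o(1))/\sqrt m\to0$. The matrix $R(W)$ is obtained from $R(X)$ by adding $\sqrt N$ to the $(1,1)$ entry. Thus $\sigma_1(w)\le\sqrt N+\nu$ and $\sigma_2(w)\le\nu$. For the converse, compress $R(W)$ to a $2\times2$ matrix, using the first basis vectors and a pair of singular vectors attaining $\nu'$. Its determinant is at least $\sqrt N\nu'-2\nu^2$ and at most $\sigma_1(w)\sigma_2(w)$. So $\sigma_1(w)\sigma_2(w)=(1+o(1))\sqrt N(m+n)/\sqrt s$, and $\sqrt N(m+n)=s_*^{3/2}$.
\end{proof}

\section{Two copies}\label{sec:two}

\subsection{The tensor square on product vectors}

The main result of this subsection is the following approximation.

\begin{theorem}\label{thm:structure}
If $\eps\le1$, then
\[
\EE\Big\|W\otimes\overline W-I-\frac1s\,ww^*\Big\|_\otimes\le C\eps .
\]
If in addition $\FF=\CC$, then $\EE\|W\otimes W-I\|_\otimes\le C\eps$.
\end{theorem}

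\begin{proof}
For a vector $g$ put $\tilde g=g$ when proving the first statement and $\tilde g=\overline g$ when proving the second. Let $Z_\alpha=g_\alpha g_\alpha^*-I$, and form $\tilde Z_\alpha,\tilde X,\tilde W$ from the vectors $\tilde g_\alpha$, which have the same law as the $g_\alpha$. The quadratic form of the tensor product in question is
\[
\tr(M^*WM\tilde W)=\|M\|_2^2+\tr(M^*XM)+\tr(M^*M\tilde X)+\Theta(M)+\Delta(M),
\]
where
\[
\Theta(M)=\frac1{s^2}\sum_{\alpha\ne\beta}\tr(M^*Z_\alpha M\tilde Z_\beta),\qquad
\Delta(M)=\frac1{s^2}\sum_\alpha\tr(M^*Z_\alpha M\tilde Z_\alpha).
\]
Call a random function $f$ \emph{negligible} if $\EE\sup_{\cS}|f|\le C\eps$. By polarization it is enough to identify the quadratic form up to a negligible function. The two terms linear in $X$ or $\tilde X$ are negligible by Corollary \ref{cor:P}, because $\cS^*=\cS$.

\medskip
\noindent\textbf{Claim 1:} $\Theta$ is negligible.
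\medskip

Let $J$ be a uniformly random subset of $\{1,\dots,s\}$. Then $\Theta$ is four times the average over $J$ of the same sum restricted to $\alpha\in J$, $\beta\notin J$. For fixed $J$ we may replace the $\tilde Z_\beta$, $\beta\notin J$, by members of an independent copy $(\hat Z_\beta)$ of the sequence $(Z_\beta)$. The resulting sum is a conditional expectation of $\tr(M^*XM\hat X)$, where $\hat X=\frac1s\sum_\beta\hat Z_\beta$. By Jensen's inequality,
\[
\EE\sup_\cS|\Theta|\le4\,\EE\sup_\cS|\tr(M^*WM\hat X)|+4\,\EE\sup_\cS|\tr(M^*M\hat X)| .
\]
Corollary \ref{cor:P}, applied conditionally on $W$, bounds this by $C\eps(\EE\|W\|_\otimes+1)\le C\eps$.

\medskip
Put $z_\alpha(M)=g_\alpha^*M\tilde g_\alpha$ and $V(M)=\sum_\alpha|z_\alpha(M)-\EE z_\alpha(M)|^2$.

\medskip
\noindent\textbf{Claim 2:} $V/s^2$ is negligible.
\medskip

Let $u_\alpha,v_\alpha$ be independent standard Gaussian vectors. Then $(u_\alpha\pm v_\alpha)/\sqrt2$ are two independent copies of $g_\alpha$, and the corresponding values of $z_\alpha$ differ by $u_\alpha^*M\tilde v_\alpha+v_\alpha^*M\tilde u_\alpha$. By Jensen's inequality, and since $\tilde v_\alpha$ has the law of $v_\alpha$,
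\[
\EE\sup_\cS V\le4\,\EE\sup_{M\in\cS}\sum_\alpha|u_\alpha^*Mv_\alpha|^2 .
\]
The last sum is $\|L(M)\xi\|_2^2$, where $\xi=(v_1,\dots,v_s)$ and $L(M)$ is block diagonal with blocks $u_\alpha^*M$. Let $U_\alpha$ be $u_\alpha$ read as a matrix, so that $(x\otimes y)^*u_\alpha$ is $x^*U_\alpha\overline y$. By this and \eqref{eq:HS}, condition \eqref{eq:L} holds with
\[
K=\max_\alpha\|U_\alpha\|,\qquad (K')^2=\Big\|\sum_\alpha u_\alpha u_\alpha^*\Big\|_\otimes .
\]
Apply Proposition \ref{prop:kron} conditionally on the $u_\alpha$, and then \eqref{eq:max} and Corollary \ref{cor:P}. We get
\[
\EE\sup_\cS V\le C\,\EE\big(K^2\kappa^2+(K')^2\big)\le C\big((n+\log s)\kappa^2+s\big)\le C\eps^2s^2,
\]
since $\kappa^2=\eps^2s\ge1$ and $n\le s$. This proves Claim 2.

\medskip
Expanding $Z_\alpha$ and $\tilde Z_\alpha$ gives
\[
\Delta(M)=\frac1{s^2}\sum_\alpha|z_\alpha|^2+\frac1s\Big(\|M\|_2^2-\tr(M^*WM)-\tr(M^*M\tilde W)\Big).
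\]
The second summand is negligible by Corollary \ref{cor:P}. If $\FF=\CC$ and $\tilde g=\overline g$, then $\EE z_\alpha=0$, so the first summand is $V/s^2$. This proves the second statement. If $\tilde g=g$, the average of $z_1,\dots,z_s$ is $\tr(WM)=\langle w,M\rangle$. The average minimizes the sum of squared deviations, so
\[
0\le\frac1{s^2}\sum_\alpha|z_\alpha|^2-\frac1s|\langle w,M\rangle|^2\le\frac{V}{s^2}.
\]
This proves the first statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}\label{ssec:proof}

If $\eps\to0$, then $\mu(W)\to1$ in probability by Corollary \ref{cor:P} and Lemma \ref{lem:inj}(1). For $\FF=\CC$, Theorem \ref{thm:structure} gives $\mu(W\otimes W)\to1$ in the same way. This proves (3).

Next, Theorem \ref{thm:structure}, Lemma \ref{lem:inj} and Proposition \ref{prop:sigma} show that, in probability,
\begin{equation}\label{eq:mu}
\mu(W\otimes\overline W)=1-(1+o(1))\Big(\frac{s_*}s\Big)^{3/2}+o(1)
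\qquad\text{if }m\to\infty\text{ and }s\ge n\log^3n .
\end{equation}
As $s_*\ge n\log^4n$, statement (2) follows. To prove (1) we may pass to subsequences and distinguish three cases.

\medskip
\noindent\textbf{Case 1:} $s\ge n\log^3n$. Apply \eqref{eq:mu}.

\medskip
\noindent\textbf{Case 2:} $n\le s<n\log^3n$. Put $n'=\lfloor s/\log^3n\rfloor$ and $m'=\min(m,n')$. For large $n$ we have $m'\ge(\log n)^{12}$, and therefore
\[
s\ge n'\log^3n',\qquad s_*(m',n')\ge n'\log^4n\ge\tfrac12s\log n .
\]
The compression $W'$ of $W$ to $\CC^{m'}\otimes\CC^{n'}$ is a Wishart matrix with the same $s$. By \eqref{eq:mu}, whp $\mu(W\otimes\overline W)\le\mu(W'\otimes\overline{W'})<0$.

\medskip
\noindent\textbf{Case 3:} $s<n$. We recall the rank argument of \cite{HSTT}. The partial trace $W_B\in M_n$ of $W$ almost surely has rank $k=\min(n,ms)>s$. The matrix $(I\otimes W_B^{-1/2})W(I\otimes W_B^{-1/2})$, with the inverse taken on the range, has trace $k$ and rank at most $s$. So it has an eigenvalue larger than $1$, and $I\otimes W_B-W\not\succeq0$. With $J_{ij}=e_ie_j^*-e_je_i^*\in M_m$ we have
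\[
I\otimes W_B-W=\sum_{i<j}(J_{ij}\otimes I)\,\overline{W^\Gamma}\,(J_{ij}\otimes I)^* .
\]
Each $J_{ij}$ has rank $2$, so $\mu(W)<0$. Tensoring a minimizing vector with a generic product vector gives $\mu(W\otimes\overline W)<0$. \qed

\subsection{Constructing the filters}

For $n\log^3n\le s\le(1-\eta)s_*$ the proof is constructive.
\begin{enumerate}[label={\rm Step \arabic*.},leftmargin=*]
\item Compute the singular value decomposition of $R(\rho)$. It gives $\rho=\sum_i\lambda_ix_i\otimes y_i$ with $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal families $(x_i)$ in $M_m$ and $(y_i)$ in $M_n$.
\item Read $x_1,x_2$ as vectors in $\CC^m\otimes\CC^m$ and $y_1,y_2$ as vectors in $\CC^n\otimes\CC^n$. Project the two halves of $\rho\otimes\overline\rho$ onto their spans.
\end{enumerate}
The resulting two-qubit state is whp entangled. Indeed, by the proofs of Lemma \ref{lem:inj}(3) and \eqref{eq:mu}, its partial transpose is negative on $x_1\otimes\overline{y_2}-x_2\otimes\overline{y_1}$.

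\section{A fixed number of copies}\label{sec:many}

In this section $r$ is fixed and constants may depend on $r$. We assume
\[
\eps\le1,\qquad m^{r+1}\le n .
\]
We refer to the $r$ copies as \textbf{sites}, and to a pair of sites as an \textbf{edge}. For $\FF=\RR$ and an edge $e$ let
\[
D_e=\frac1s\,w_0w_0^*,\qquad H_e=\frac1s\big(w_0w_0^*+w_0w_1^*+w_1w_0^*\big)
\]
act on the two sites of $e$. For $\FF=\CC$ put $D_e=H_e=0$. If $\pi$ is a set of disjoint edges, possibly empty, let $D_\pi$ and $H_\pi$ be the products over $e\in\pi$. Finally, put
\[
D=\sum_\pi D_\pi\succeq I,\qquad Q=\sum_\pi H_\pi .
\]
We first replace $W^{\otimes r}$ by $Q$, with an error that is small relative to $D$. We then show that $Q^\Gamma$ dominates a multiple of $D$ above the threshold.

\subsection{Decoupled Wishart matrices}

Write $g=(g_1,\dots,g_s)$. Let $g'$ be an independent copy of $g$, with Wishart matrix $W'$. Put
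\[
X'=B(g,g')=\frac1s\sum_\alpha g_\alpha(g_\alpha')^*,
\]
and let $w'$ be the vector corresponding to $X'$.

We need two known inequalities. If $V_\alpha$ are independent centered $k\times k$ random matrices, then \cite[Theorem I]{Tro} gives
\begin{equation}\label{eq:ros}
\EE\Big\|\sum_\alpha V_\alpha\Big\|\le C\sqrt{v\log(2k)}+C\log(2k)\big(\EE\max_\alpha\|V_\alpha\|^2\big)^{1/2},
\end{equation}
where $v=\max(\|\sum\EE V_\alpha V_\alpha^*\|,\|\sum\EE V_\alpha^*V_\alpha\|)$. For a locally Lipschitz function $f$ of a standard Gaussian vector and $k\ge2$, the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} gives
\begin{equation}\label{eq:mp}
\|f-\EE f\|_{L^k}\le C\sqrt k\,\|\nabla f\|_{L^k}.
\end{equation}

\begin{lemma}\label{lem:dec}
The following estimates hold.
\begin{enumerate}
\item $\EE\|X'\|\le Cm$ and $\EE\|X\|\le Cm$.
\item $\EE\sigma_1(w')\le Cn/\sqrt s$.
\item If $T$ is a fixed operator on $\CC^p\otimes\CC^q$ with $pm^2\le n$ and $q\le n^r$, then $\EE\|T\otimes X'\|_\otimes\le C\eps\|T\|_\otimes$.
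\end{enumerate}
\end{lemma}

\begin{proof}
Since $s\ge n$, inequality \eqref{eq:gauss} gives
\begin{equation}\label{eq:Wnorm}
\big\|\,\|W\|^{1/2}\big\|_{L^k}\le C\sqrt m\qquad(1\le k\le9n).
\end{equation}
As $\|X'\|^2\le\|W\|\|W'\|$, this proves (1).

For (2), note that $\sigma_1(w')$ is the supremum of $\operatorname{Re}\tr(X'(x\otimes y))$ over $B_m\times B_n$. Given $g'$, this is a centered Gaussian process. By \eqref{eq:HS}, its increments have standard deviation at most $(\|W'\|_\otimes/s)^{1/2}(\|x-x'\|_2+\|y-y'\|_2)$. Dudley's inequality and the volume bound for nets show that its expected supremum is at most $C(m+n)(\|W'\|_\otimes/s)^{1/2}$. Now use Corollary \ref{cor:P}.

For (3), assume $\|T\|_\otimes=1$. Fix unit vectors $a=\sum_ia_i\otimes e_i$ and $a'=\sum_ja_j'\otimes e_j$ in $\CC^p\otimes\CC^m$. Put $T_{ij}=(a_i^*\otimes I)T(a_j'\otimes I)$, so that $\sum_{i,j}\|T_{ij}\|^2\le1$. With $X'_{ij}$ denoting the $n\times n$ blocks of $X'$, let
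\[
f_{a,a'}=\Big\|\sum_{i,j}T_{ij}\otimes X_{ij}'\Big\| .
\]
Then $\|T\otimes X'\|_\otimes=\max_{a,a'}f_{a,a'}$.

Write $g_\alpha=\sum_ie_i\otimes u_{\alpha i}$ and $g'_\alpha=\sum_je_j\otimes v_{\alpha j}$. Then $sf_{a,a'}=\|\sum_\alpha V_\alpha\|$ with $V_\alpha=\sum_{i,j}T_{ij}\otimes u_{\alpha i}v_{\alpha j}^*$. We have
\[
\EE V_\alpha V_\alpha^*=n\sum_{i,j}T_{ij}T_{ij}^*\otimes I\preceq nI,\qquad
\EE V_\alpha^*V_\alpha\preceq nI,\qquad\|V_\alpha\|\le\|G_\alpha\|\|G_\alpha'\| .
\]
By \eqref{eq:ros} and \eqref{eq:max},
\[
\EE f_{a,a'}\le C\sqrt{\frac{n\log n}s}+C\,\frac{(n+\log s)\log n}s\le C\eps .
\]

The function $f_{a,a'}$ is a supremum of functions $|\tr(MX')|$. The entries of $M$ are the numbers $\langle a_i\otimes b_k,T(a_j'\otimes b_l')\rangle$, where $b_k,b'_l$ are the components of unit vectors in $\CC^q\otimes\CC^n$. Thus $\|M\|_2\le1$, and the gradient with respect to $(g,g')$ satisfies
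\[
|\nabla f_{a,a'}|^2\le(\|W\|+\|W'\|)/s .
\]
Restricting $a,a'$ to a $\frac14$-net of the sphere decreases the maximum of $f_{a,a'}$ by a factor of at most $2$. It leaves at most $e^k$ pairs, where $k=9pm$. By \eqref{eq:mp} and \eqref{eq:Wnorm}, the expected maximum of $|f_{a,a'}-\EE f_{a,a'}|$ over these pairs is at most $C\sqrt{km/s}\le C\sqrt{n/s}$. This proves (3).
\end{proof}

\subsection{The Wick expansion}

\begin{proposition}\label{prop:wick}
Suppose that $\FF=\CC$, or that $\FF=\RR$ and $s\ge s_*$. There is a random variable $\delta\ge0$ with $\EE\delta\le C(\eps+m^r/n)$ such that
\[
|\langle\psi,(W^{\otimes r}-Q)^\Gamma\psi\rangle|\le\delta\,\langle\psi,D\psi\rangle
\]
for all $\psi$ of Schmidt rank at most $2$.
\end{proposition}

\begin{proof}
We have $W^{\otimes r}=\Lambda(g,\dots,g)$, where $\Lambda=B^{\otimes r}$ is real-multilinear in $2r$ arguments. We call the arguments \emph{slots}; each site has a left and a right slot. Let $\tau$ be a set of disjoint pairs of slots. For each pair in $\tau$, insert a fresh copy of $g$ into both of its slots, and take the expectation. This defines a multilinear map $\Lambda_\tau$ of the remaining $l$ slots. Define the Wick product and its decoupled version by
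\[
T_\tau=\sum_{\tau'\supseteq\tau}(-1)^{|\tau'\setminus\tau|}\Lambda_{\tau'}(g,\dots,g),\qquad
T_\tau'=\Lambda_\tau(g^{(1)},\dots,g^{(l)}),
\]
where the $g^{(i)}$ are independent copies of $g$. By inclusion--exclusion,
\begin{equation}\label{eq:wick}
\Lambda_\tau(g,\dots,g)=\sum_{\tau'\supseteq\tau}T_{\tau'},\qquad\text{and in particular}\qquad W^{\otimes r}=\sum_\tau T_\tau .
\end{equation}
If $l=0$, then $T_\tau=T'_\tau$. Otherwise realize $g$ as $l^{-1/2}\sum_ig^{(i)}$. The vectors $g^{(i)}-g/\sqrt l$ are jointly independent of $g$, and the cross-covariance of two different ones is $-1/l$ times the covariance of $g$. The Gaussian moment formula therefore gives
\begin{equation}\label{eq:jensen}
T_\tau=l^{l/2}\,\EE[T_\tau'\mid g].
\end{equation}
So in any norm, the expected size of $T_\tau$ is at most a constant times that of $T_\tau'$.

The pairs in $\tau$ define a multigraph on the sites, whose components are cycles and paths. A site whose two slots are paired with each other is a cycle. A site with no paired slot is a path, which we call a \emph{free site}. The operator $T_\tau'$ is a tensor product of independent factors, one for each component.

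Consider a component with $k$ sites. Pairing two slots identifies their sample indices $\alpha$ and their coordinates in $\FF^N$. For $\FF=\CC$, pairing two slots on the same side gives zero, and we discard such $\tau$. Only one sum over $\alpha$ survives in the component. Its factor is therefore $s^{1-k}$ times a product of $k$ tensors with two indices each: an identity matrix for each pair of $\tau$ and, if the component is a path, a copy of $X'$ on the two unpaired slots.

Suppose that $j$ of these tensors join two left slots. Then $j$ of them join two right slots, so $2j\le k$. These $2j$ tensors act as vectors or covectors, and the others as operators. Using $\|Y\|_2\le\sqrt N\|Y\|$ on $M_N$ and Lemma \ref{lem:dec}(1), we bound the expected operator norm of the factor by
\begin{equation}\label{eq:comp}
Cm\,s^{1-k}N^j\le Cm^k\,n^{j+1-k}.
\end{equation}
The exponent of $n$ is zero for $(k,j)=(1,0)$ and $(2,1)$, and negative otherwise. Call $\tau$ \emph{good} if all its components are of these two kinds, and \emph{bad} if not. The possible factors for good $\tau$ are
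\[
I,\qquad X',\qquad\text{and, only for }\FF=\RR,\qquad
\tfrac1sw_0w_0^*,\quad\tfrac1sw_0(w')^*,\quad\tfrac1sw'w_0^* .
\]

\medskip
\noindent\textbf{Case 1:} $\tau$ is bad. By \eqref{eq:jensen} and \eqref{eq:comp}, $\EE\|T_\tau\|\le Cm^r/n$. By Lemma \ref{lem:inj}(1) and $D\succeq I$,
\[
|\langle\psi,T_\tau^\Gamma\psi\rangle|\le2\|T_\tau\|\langle\psi,D\psi\rangle .
\]

\medskip
\noindent\textbf{Case 2:} $\tau$ is good and has a free site. Let $\pi$ be the set of its two-site cycles. Then $T_\tau=D_\pi\otimes U_\tau$ and $T_\tau'=D_\pi\otimes U_\tau'$, where $U_\tau,U_\tau'$ act on the other sites and are related as in \eqref{eq:jensen}.

By repeated use of Lemma \ref{lem:dec}(3), starting from the scalar $T=1$, the tensor product of the factors $X'$ has expected injective norm at most $C\eps$. We add the other factors of $U'_\tau$ using Lemma \ref{lem:inj}(2). Identities cost nothing. By Lemma \ref{lem:dec}(2) and $s\ge s_*$, each two-site path multiplies the bound by at most
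\[
\frac{\sqrt N}s\,\EE\sigma_1(w')\le C\,\frac{n\sqrt N}{s^{3/2}}\le C .
\]
Hence $\EE\|U_\tau\|_\otimes\le C\eps$.

On the sites covered by $\pi$ we have $D_\pi=\omega\omega^*$ for a real product vector $\omega$. The partial inner product of $\omega$ with $\psi$ has Schmidt rank at most $2$ and squared length $\langle\psi,D_\pi\psi\rangle$. So Lemma \ref{lem:inj}(1) gives
\[
|\langle\psi,T_\tau^\Gamma\psi\rangle|\le2\|U_\tau\|_\otimes\langle\psi,D\psi\rangle .
\]

\medskip
\noindent\textbf{Case 3:} $\tau$ is good and has no free site. Let $P_\tau$ be obtained from $T_\tau'$ by replacing every copy of $w'$ by $w_1$. The sum of these $P_\tau$ is $Q$. Each path of $\tau$ has two unpaired slots; let $E$ be the set of these pairs. From $w_1=w-w_0$ and \eqref{eq:wick},
\[
P_\tau=\sum_{E'\subseteq E}(-1)^{|E'|}\Lambda_{\tau\cup E'}(g,\dots,g)
=\sum_{\tau'\supseteq\tau,\ \tau'\cap E=\emptyset}T_{\tau'} .
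\]
Every $\tau'\ne\tau$ in the last sum joins two different two-site components, and so is bad. Thus $P_\tau-T_\tau$ is a sum of terms from Case 1.

\medskip
The number of sets $\tau$ depends only on $r$. Adding the estimates proves the proposition.
\end{proof}

\subsection{Positivity of the main term}

The next lemma is deterministic.

\begin{lemma}\label{lem:pos}
Let $\FF=\RR$ and $0<c\le\frac12$. Suppose that
\[
\|X\|\le m^2,\qquad\nu\le\tfrac12\sqrt N,\qquad\theta:=\frac{\sqrt N\,\nu}s\le1-2c .
\]
Then
\[
Q^\Gamma\succeq c^{\binom r2}D-C_{r,c}\,\frac{m^{b_r}}n\,I,
\]
where $b_r$ depends only on $r$.
\end{lemma}

\begin{proof}
We begin with a single edge.

\medskip
\noindent\textbf{Claim 1:} $I+H_e^\Gamma\succeq2cI+cD_e$.
\medskip

Write $w_0=\sqrt N\,u\otimes v$ with real unit vectors $u,v$, and let $w_1=\sum_l\sigma_lu_l\otimes v_l$ be a Schmidt decomposition. Then
\[
H_e^\Gamma=D_e+\frac{\sqrt N}s(J+J^*),\qquad J=\sum_l\sigma_l(u\otimes\overline{v_l})(u_l\otimes v)^* .
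\]
Here $\|J\|=\nu$ and $J=PJP'$ for the commuting projections $P=uu^*\otimes I$ and $P'=I\otimes vv^*$. Therefore
\[
J+J^*\succeq-\nu(P+P')\succeq-\nu(I+PP').
\]
Since $PP'=(s/N)D_e$, we get $I+H_e^\Gamma\succeq(1-\theta)I+(1-\nu/\sqrt N)D_e$. This proves Claim 1.

\medskip
Let $\cO_e(t)$ be the set of operators on the edge $e$ of the form
\[
\frac1s\sum_lK_l\otimes y_lz_l^*,\qquad\sum_l\|K_l\|\,\|y_l\|\,\|z_l\|\le t .
\]
Here $K_l$ acts on $\CC^m\otimes\CC^m$, the vectors $y_l,z_l$ lie in $\CC^n\otimes\CC^n$, and $\|y_l\|,\|z_l\|$ are their operator norms as $n\times n$ matrices. The set $\cO_e(t)$ is invariant under $\Gamma$, and its elements have norm at most $tn/s\le t$. Splitting $X$ into its $m^2$ blocks shows that $H_e\in\cO_e(3m^5)$. Also $D_e\in\cO_e(m)$.

\medskip
\noindent\textbf{Claim 2:} If $e,f$ share exactly one site, $Y\in\cO_e(t)$ and $Y'\in\cO_f(t)$, then $\|YY'\|\le t^2/n$.
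\medskip

Say $e=\{1,2\}$ and $f=\{2,3\}$. On $(\CC^n)^{\otimes3}$,
\[
(yz^*\otimes I)(I\otimes y'(z')^*)=(y\otimes I)\,\big[(z^*\otimes I)(I\otimes y')\big]\,(I\otimes(z')^*).
\]
The bracket is the $n\times n$ matrix $(\overline zy')^T$. So the norm of the product is at most
\[
\|y\|_2\,\|z\|\,\|y'\|\,\|z'\|_2\le n\,\|y\|\,\|z\|\,\|y'\|\,\|z'\| .
\]
Summing gives $\|YY'\|\le t^2n/s^2\le t^2/n$.

\medskip
Write $Y\approx Y'$ if $\|Y-Y'\|\le C_{r,c}m^{b}/n$ for some $b$ depending only on $r$. All products over edges are taken in one fixed order.

Expand $\prod_e(I+H_e^\Gamma)$. If a monomial involves two overlapping edges, choose two such edges that are closest in the monomial. The factors between them commute with both, so the monomial is $\approx0$ by Claim 2. The same argument applies to the $D_e$. Hence
\begin{equation}\label{eq:prod}
Q^\Gamma\approx\prod_e(I+H_e^\Gamma),\qquad D\approx\prod_e(I+D_e).
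\end{equation}

Write $I+H_e^\Gamma=A_e+A_e'$ with $A_e=c(I+D_e)$. By Claim 1, both $A_e$ and $A_e'$ dominate $cI$. Choose $P_e\in\{A_e,A_e'\}$ for each edge. By Claim 2, $[P_e,P_f]\approx0$. For $P\succeq cI$ we have
\[
\|[P^{1/2},Y]\|\le\frac1{2\sqrt c}\|[P,Y]\|,
\]
because $Z=[P^{1/2},Y]$ solves $P^{1/2}Z+ZP^{1/2}=[P,Y]$. So the square roots also commute up to $\approx$, and
\[
\prod_eP_e\approx\Big(\prod_eP_e^{1/2}\Big)\Big(\prod_eP_e^{1/2}\Big)^*\succeq0 .
\]
Expand $\prod_e(A_e+A_e')$ and apply this to every term except $\prod_eA_e$. By \eqref{eq:prod}, we obtain $Q^\Gamma\approx c^{\binom r2}D+Y$ with $Y\succeq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}

The statements asserting distillability follow from Theorem \ref{thm:two}(1) and from Case 3 of Subsection \ref{ssec:proof}. For the others take $c_r=1/(b_r+r+1)$. Then $m^{r+1}\le n$, and both $m^r/n$ and $m^{b_r}/n$ tend to $0$. In either statement $\eps\to0$, so Proposition \ref{prop:wick} applies with $\delta\to0$ in probability.

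For $\FF=\CC$ we have $Q=D=I$, and hence $\mu(W^{\otimes r})\ge1-\delta>0$ whp.

For $\FF=\RR$ and $s\ge(1+\eta)s_*$, put $c=\eta/(2+2\eta)$. By Proposition \ref{prop:sigma}, whp $\nu\le\frac12\sqrt N$ and
\[
\theta=(1+o(1))(s_*/s)^{3/2}\le(1+\eta)^{-1}=1-2c .
\]
By Lemma \ref{lem:dec}(1) and Markov's inequality, whp $\|X\|\le m^2$. Proposition \ref{prop:wick} and Lemma \ref{lem:pos} now show that whp every unit vector $\psi$ of Schmidt rank at most $2$ satisfies
\[
\langle\psi,(W^{\otimes r})^\Gamma\psi\rangle\ge\big(c^{\binom r2}-\delta\big)\langle\psi,D\psi\rangle-o(1)\ge\tfrac12c^{\binom r2}.
\]
Thus whp $\rho$ is not $r$-distillable. \qed

\end{document}
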